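\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage{parskip, fullpage}

\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CC{{\mathcal C}}
\newcommand\CM{{\mathcal M}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBF{{\mathbb F}}
\newcommand\BBK{{\mathbb K}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\dist{\operatorname{dist}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\subjclass[2020]{Primary 52C35, 14N20; Secondary 13N15, 20F55}

\begin{document}

\title{On isolated free arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Free arrangements, inductively free arrangements, recursively free arrangements, addition-deletion, monomial groups}

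\begin{abstract}
Inductively and recursively free arrangements are built by adding or deleting one hyperplane at a time. It is known that not every free arrangement arises in this way. We show that in odd characteristic this cannot be repaired by allowing any bounded number of hyperplanes in each step. For every odd prime $p$ there are free $3$-arrangements in characteristic $p$, with an arbitrarily large number $n$ of hyperplanes, which differ from every other free arrangement in at least $(n-1)/3$ hyperplanes. There are similar irreducible examples in every odd dimension greater than $3$.

Over the complex numbers we prove the corresponding statement for deletions. For large $r$, the reflection arrangement of $G(r,1,3)$ has a free subarrangement with $3r-O(\sqrt r)$ hyperplanes whose free proper subarrangements all have at most $2r+1$ hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}

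Let $\CA$ be a central hyperplane arrangement in $\BBK^\ell$, where $\BBK$ is a field. The usual way to show that $\CA$ is free is to connect it to a simpler free arrangement by Terao's Addition-Deletion Theorem \cite{terao}. Starting from the empty arrangement and using only additions, one obtains the \emph{inductively free} arrangements. If deletions are allowed too, one obtains the \emph{recursively free} arrangements, \cite[\S 4.3]{OT}. A basic question, raised in \cite[\S 4.3]{OT}, is whether such a procedure accounts for all free arrangements.

Much of the interest in this question comes from Terao's conjecture that, over a fixed field, freeness is determined by the intersection lattice, \cite[Conj.\ 4.138]{OT}. The conjecture holds for inductively free arrangements and for the larger class of divisionally free arrangements of Abe \cite{abe:div}. Tsujie \cite{tsujie} has found a counterexample over $\BBF_{121}$. In characteristic $0$ the conjecture is open; see \cite{AS} for the case of at most $18$ lines.

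Hoge and R\"ohrle \cite{HR} determined which complex reflection arrangements are inductively free; the monomial groups $G(r,r,\ell)$ with $r,\ell\ge 3$ and six exceptional groups fail. The first free arrangement which is not recursively free is due to Cuntz and Hoge \cite{CH} and has $27$ hyperplanes. Abe, Cuntz, Kawanoue and Nozawa \cite{ACKN} gave examples with $13$ and $15$ hyperplanes, and M\"ucksch \cite{mucksch} classified the recursively free reflection arrangements. In the positive direction, Abe and Yamaguchi \cite{AY} showed that there is always a free arrangement strictly between two nested free arrangements that differ by two hyperplanes.

The counterexamples to recursive freeness just mentioned have bounded size. So they leave open whether every free arrangement can be reached once several hyperplanes may be changed at the same time. Our aim is to show that this is false in a strong sense.

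For arrangements $\CA$ and $\CB$ in the same space, put
\[
\dist(\CA,\CB) := |\CA\setminus\CB| + |\CB\setminus\CA|.
\]
Our main result produces free arrangements whose distance from all other free arrangements is proportional to their size.

\begin{theorem}
\label{main}
Let $\BBK$ be an algebraically closed field of characteristic $p>2$, and let $\ell\ge 3$ be odd. For infinitely many powers $N$ of $p$ there is an irreducible free arrangement $\CA$ in $\BBK^\ell$ with
\[
\exp\CA=\{1,6N,\ldots,6N\}
\]
such that $\dist(\CA,\CB)\ge 4N$ for every free arrangement $\CB\ne\CA$ in $\BBK^\ell$.
\end{theorem}

For $\ell=3$ the bound is $(|\CA|-1)/3$. Additions and deletions may be mixed, and the added hyperplanes are arbitrary. The examples move in families of unbounded dimension with constant intersection lattice, see Remark \ref{rem:moduli}.

Call $\CA$ \emph{$k$-reachable} if there is a sequence of free arrangements from the empty arrangement to $\CA$ in which consecutive terms have distance at most $k$. Inductively free and recursively free arrangements are $1$-reachable.

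\begin{corollary}
\label{cor:main}
Let $\BBK$ be as in Theorem \ref{main}. For all $k\ge 1$ and all $\ell\ge 3$ there is a free arrangement in $\BBK^\ell$ which is not $k$-reachable.
\end{corollary}

Our second result shows that, as far as deletions are concerned, the same phenomenon occurs inside complex reflection arrangements. Here the ambient arrangement is inductively free, \cite[Thm.\ 1.1]{HR}.

\begin{theorem}
\label{main2}
There is a constant $c$ with the following property. For every sufficiently large $r$, the complex reflection arrangement of $G(r,1,3)$ has a free subarrangement $\CA$ with $|\CA|\ge 3r-c\sqrt r$ such that every free proper subarrangement of $\CA$ has at most $2r+1$ hyperplanes.
\end{theorem}

Thus over $\BBC$ there is no $k$ such that all free arrangements can be built by adding at most $k$ hyperplanes at a time through free arrangements.

These results do not decide Terao's conjecture in characteristic $0$. We also do not know whether Corollary \ref{cor:main} holds in characteristic $0$ or $2$.

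The proof of Theorem \ref{main} starts from the $13$ lines of \cite{ACKN}, which we study in odd characteristic, and replaces them by their preimage under an additive polynomial map of the affine plane. This is an additive counterpart of the base change along $(x:y:z)\mapsto(x^k:y^k:z^k)$ used by Anghel, Anghel and Stan \cite[\S 3]{AAS}. The multiplicative cover turns a line into a union of lines only if it passes through a coordinate vertex. The additive cover does so for every line defined over a given finite field.

Section \ref{sect:prelim} contains the background on free arrangements and our two tools: a numerical criterion for isolation, Lemma \ref{lem:isolation}, and the additive covers, Proposition \ref{prop:cover} and Lemma \ref{lem:cover}. The theorems and the corollary are proved in Section \ref{sect:proof}. No computer calculations are used. Our general reference for arrangements is \cite{OT}.

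\section{Recollections and Preliminaries}
\label{sect:prelim}

\subsection{Hyperplane Arrangements}
All arrangements are central. For a subspace $X$ of $\BBK^\ell$, let $\CA_X$ be the set of members of $\CA$ containing $X$, and let $m_X:=|\CA_X|$ be the \emph{multiplicity} of $X$. Put
\[
b(\CA):=\sum_X (m_X-1),
\]
where $X$ runs through the subspaces which are intersections of two distinct members of $\CA$. For any hyperplane $L$, whether in $\CA$ or not, put
\[
n_\CA(L):=|\{H\cap L \mid H\in\CA\setminus\{L\}\}|.
\]
If $L\notin\CA$, we define its \emph{weight} by $w_\CA(L):=\sum_{X\subset L}(m_X-1)$, with $X$ as before. Directly from the definitions, for $L \notin \CA$ we have
\begin{equation}
\label{eq:count}
n_\CA(L)=|\CA|-w_\CA(L) \quad\text{and}\quad b(\CA\cup\{L\})=b(\CA)+n_\CA(L).
\end{equation}

For $\ell=3$ we regard $\CA$ as a set of projective lines and call the subspaces $X$ its \emph{multiple points}. The reduced characteristic polynomial of a nonempty $3$-arrangement is
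\[
\chi_0(\CA,T):=T^2-(|\CA|-1)T+b(\CA)-(|\CA|-1).
\]
By \eqref{eq:count}, for $L\notin\CA$,
\begin{equation}
\label{eq:chi}
\chi_0(\CA\cup\{L\},T)=\chi_0(\CA,T)+n_\CA(L)-T-1.
\end{equation}

\subsection{Free Arrangements}
Let $S$ be the ring of polynomial functions on $\BBK^\ell$, and fix a defining linear form $\alpha_H$ for each $H\in\CA$. The graded $S$-module $D(\CA)$ consists of the derivations $\theta$ of $S$ with $\theta(\alpha_H)\in\alpha_HS$ for all $H\in\CA$. The degree of a derivation is the degree of its coefficients. The arrangement is \emph{free} if $D(\CA)$ is free, and then $\exp\CA$ is the multiset of degrees of a homogeneous basis. If $\CA$ is free and nonempty, there is such a basis containing the Euler derivation $\theta_E$.

We need the following standard facts, all valid over any field; see \cite[Thms.\ 4.23, 4.37, 4.51, 4.137]{OT}.

\begin{theorem}
\label{thm:standard}
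Let $\CA$ be a nonempty arrangement in $\BBK^\ell$.
\begin{itemize}
\item[(i)] Any $\ell$ homogeneous, $S$-independent elements of $D(\CA)$ whose degrees add up to $|\CA|$ form a basis of $D(\CA)$.
\item[(ii)] If $\CA$ is free, then so is $\CA_X$ for every subspace $X$.
\item[(iii)] If $\ell=3$, $\CA$ is free with exponents $\{1,d,e\}$, and $H\in\CA$ satisfies $n_\CA(H)=d+1$, then $\CA\setminus\{H\}$ is free with exponents $\{1,d,e-1\}$.
\item[(iv)] If $\CA$ is free with exponents $\{e_1,\ldots,e_\ell\}$, then $|\CA|=\sum_i e_i$ and $b(\CA)=\sum_{i<j}e_ie_j$. In particular, if $\exp\CA=\{1,d,e\}$, then $\chi_0(\CA,T)=(T-d)(T-e)$.
\end{itemize}
\end{theorem}

\subsection{A Criterion for Isolation}
The numbers $n_\CA(L)$ govern the addition and deletion of a single line, see \cite{abe:roots}. They also control simultaneous changes.

\begin{lemma}
\label{lem:isolation}
Let $\CA$ be a free $3$-arrangement with exponents $\{1,d,d\}$. Suppose that $M\ge1$ and
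\[
n_\CA(H)\le d+1-M \ \text{ for all } H\in\CA,
\qquad
n_\CA(L)\ge d+1+M \ \text{ for all } L\notin\CA.
\]
If $\CB$ is nonempty and $0<\dist(\CA,\CB)<4M$, then $\chi_0(\CB,T)$ has no real root. In particular, $\CB$ is not free.
\end{lemma}

\begin{proof}
Put $s:=|\CB\setminus\CA|$, $r:=|\CA\setminus\CB|$ and $k:=r+s$. Pass from $\CA$ to $\CB$ by first adding $s$ lines and then deleting $r$ lines. We follow the value of $\chi_0$ at $T=d$, which is initially $0$, by means of \eqref{eq:chi}.

A line being added meets the lines already present in at least $d+1+M$ points, so the value changes by at least $M$. A line being deleted meets the other lines present in at most $d+1-M+s$ points, so the value changes by at least $M-s$. Hence $\chi_0(\CB,d)\ge kM-rs$. As $|\CB|-1=2d+s-r$, we have
\[
\chi_0(\CB,d+T)=T^2-(s-r)T+\chi_0(\CB,d).
\]
The discriminant is at most $(s-r)^2+4rs-4kM=k(k-4M)<0$. The last assertion follows from Theorem \ref{thm:standard}(iv).
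\end{proof}

\subsection{Additive Covers}
\label{ssect:cover}
In this subsection $\BBK$ is algebraically closed of characteristic $p>0$, and $q$ is a power of $p$. Let $U\subset\BBK$ be a finite $\BBF_q$-subspace, let $N:=|U|$, and put
\[
P(T):=\prod_{u\in U}(T-u).
\]
It is classical that $P$ is a linear combination of the monomials $T^{q^i}$, see \cite[Ch.~1]{goss}. So $P:\BBK\to\BBK$ is $\BBF_q$-linear and surjective, with kernel $U$.

Let $x,y,z$ be coordinates on $\BBK^3$ and let $H_\infty:=\ker z$. We identify the complement of $H_\infty$ in the projective plane with $\BBK^2$ by setting $z=1$, and consider the surjective homomorphism
\[
\pi:\BBK^2\to\BBK^2,\qquad (x,y)\mapsto(P(x),P(y)),
\]
with kernel $U^2$. If $H\ne H_\infty$ is the line $\lambda x+\mu y+\nu=0$ with $\lambda,\mu,\nu\in\BBF_q$, then $\pi^{-1}(H)$ has the equation $P(\lambda x+\mu y)+\nu=0$. This is a union of $N$ distinct lines parallel to $H$, which we call the lines \emph{over} $H$.

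\begin{defn}
Let $\CC$ be a $3$-arrangement defined over $\BBF_q$ with $H_\infty\in\CC$. Then $\CC[U]$ is the arrangement consisting of $H_\infty$ and all lines over members of $\CC\setminus\{H_\infty\}$.
\end{defn}

Each line over $H$ is mapped onto $H$ by $\pi$. Hence $|\CC[U]|-1=N(|\CC|-1)$, and the multiplicity in $\CC[U]$ of a point of $\BBK^2$ equals the multiplicity in $\CC$ of its image.

\begin{proposition}
\label{prop:cover}
If $\CC$ is free with exponents $\{1,d_1,d_2\}$, then $\CC[U]$ is free with exponents $\{1,Nd_1,Nd_2\}$.
\end{proposition}

\begin{proof}
Choose a homogeneous basis $\theta_E,\theta_1,\theta_2$ of $D(\CC)$. After subtracting multiples of $\theta_E$, we have $\theta_i=f_i\partial_x+g_i\partial_y$. Let $\varphi:S\to S$ be the homogeneous form of $\pi$, given by
\[
x\mapsto z^NP(x/z),\qquad y\mapsto z^NP(y/z),\qquad z\mapsto z^N.
\]
It is injective and multiplies degrees by $N$. Put $\tilde\theta_i:=\varphi(f_i)\partial_x+\varphi(g_i)\partial_y$.

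Let $H\in\CC\setminus\{H_\infty\}$, with $\alpha_H=\lambda x+\mu y+\nu z$ defined over $\BBF_q$. A line over $H$ is defined by a factor $\beta=\lambda x+\mu y+\gamma z$ of $\varphi(\alpha_H)$, and
\[
\tilde\theta_i(\beta)=\varphi(\lambda f_i+\mu g_i)=\varphi(\theta_i(\alpha_H))\in\varphi(\alpha_H)S\subseteq\beta S.
\]
Also $\tilde\theta_i(z)=0$, so $\tilde\theta_i\in D(\CC[U])$. The coefficient matrix of $\theta_E,\tilde\theta_1,\tilde\theta_2$ has determinant $z\,\varphi(f_1g_2-f_2g_1)\ne0$. The degrees add up to $|\CC[U]|$, so Theorem \ref{thm:standard}(i) applies.
\end{proof}

\begin{lemma}
\label{lem:cover}
Let $\CA=\CC[U]$. For every line $L\ne H_\infty$, one of the following holds.
\begin{itemize}
\item[(i)] The image $L':=\pi(L)$ is a line, $L\in\CA$ if and only if $L'\in\CC$, and
\[
n_\CA(L)-1=N\,(n_\CC(L')-1).
\]
\item[(ii)] We have $L\notin\CA$ and $w_\CA(L)\le (b(\CC)-|\CC|+1)\,N/q$.
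\end{itemize}
\end{lemma}

\begin{proof}
By symmetry in $x$ and $y$, we may assume that $L$ is given by $y=\kappa x+\gamma$. Each nonempty fibre of $\pi|_L$ has the cardinality of the $\BBF_q$-subspace $U_\kappa:=\{u\in U\mid \kappa u\in U\}$.

Suppose first that $U_\kappa=U$. Then $P(\kappa T)=\kappa P(T)$. This is clear for $\kappa=0$. Otherwise $\kappa U=U$, so $P(\kappa T)=\kappa^NP(T)$, and comparing the nonzero linear terms gives $\kappa^N=\kappa$. Therefore $\pi$ maps $L$ onto the line $L'$ given by $y=\kappa x+P(\gamma)$, with fibres of size $N$. In particular, $L\in\CA$ if and only if $L'\in\CC$. Since the lines over a given line are parallel, an affine point of $L$ lies on a member of $\CA\setminus\{L\}$ precisely if its image lies on a member of $\CC\setminus\{L'\}$. Both $L$ and $L'$ have one further point, which is on $H_\infty$. This gives (i).

Now suppose that $U_\kappa\ne U$, so that $|U_\kappa|\le N/q$ and $\kappa\notin\BBF_q$. Then $L\notin\CA$, and $L\cap H_\infty$ is not a multiple point of $\CA$. Each affine multiple point of $\CC$ has at most $N/q$ preimages on $L$. The multiple points on $H_\infty$ contribute $|\CC|-1$ to $b(\CC)$, so the affine ones contribute $b(\CC)-|\CC|+1$. This gives (ii).
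\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main2}}
\label{sect:proof}

\subsection{Proof of Theorem \ref{main}}
Fix an odd prime $p$. We first find an arrangement over a finite field of characteristic $p$ to which Lemma \ref{lem:isolation} applies with $M=1$. Its covers will satisfy the same lemma with $M=N$.

\subsubsection{Thirteen lines}
Let $t$ be an indeterminate. We work over an algebraic closure of $\BBF_p(t)$. Put
\[
u_1:=t,\qquad u_2:=-\frac1{1+t},\qquad u_3:=-\frac{1+t}{t},\qquad \sigma:=u_1+u_2+u_3.
\]
With indices taken modulo $3$, we have
\begin{equation}
\label{eq:u}
u_1u_2u_3=1 \quad\text{and}\quad u_{i+1}^{-1}=-1-u_i.
\end{equation}
Let $\CC$ consist of the three \emph{sides} $x=0$, $y=0$, $z=0$, the line $L_0$ defined by $\alpha_0:=x+y+z$, and the nine lines
\[
X_i: x=u_iy,\qquad Y_i: y=u_iz,\qquad Z_i: z=u_ix \qquad(i=1,2,3).
\]
Over $\BBC$, arrangements of this kind are studied in \cite{ACKN}. As the characteristic matters, we prove everything we need.

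Call a point \emph{inner} if it is on no side. An inner point is determined by the triple $[\xi,\eta,\zeta]:=[x/y,\,y/z,\,z/x]$, whose entries have product $1$. By \eqref{eq:u}, the points
\[
Q_i:=[u_i,u_{i+1},u_{i+2}]
\]
lie on $L_0$, so they account for all intersections of $L_0$ with the nine lines. Put $R_i:=[u_i,u_{i+2},u_{i+1}]$. If two entries of a triple are distinct elements of $\{u_1,u_2,u_3\}$, the point is one of the $Q_i$ or $R_i$. If two entries equal $u_i$, the third is $u_i^{-2}\notin\{u_1,u_2,u_3\}$. Thus the multiple points of $\CC$ are as in Table \ref{table:points}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\hline
points & number & multiplicity\\
\hline\hline
vertices of the triangle $xyz=0$ & $3$ & $5$\\
$Q_i$ & $3$ & $4$\\
$R_i$ & $3$ & $3$\\
$X_i\cap Y_i,\ Y_i\cap Z_i,\ Z_i\cap X_i$ & $9$ & $2$\\
$(\kappa:1:0),\ (0:\kappa:1),\ (1:0:\kappa)$ with $\kappa\in\{u_1,u_2,u_3,-1\}$ & $12$ & $2$\\
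\hline
\end{tabular}
\medskip
\caption{The multiple points of $\CC$.}
\label{table:points}
\end{table}

A side contains two vertices and four double points. The line $L_0$ contains the $Q_i$ and three double points. Each of the other nine lines contains a vertex, one $Q_i$, one $R_j$ and three double points. So
\begin{equation}
\label{eq:seed}
b(\CC)=48\quad\text{and}\quad n_\CC(H)=6\ \text{ for all } H\in\CC.
\end{equation}

\begin{lemma}
\label{lem:external}
Every line $L\notin\CC$ satisfies $n_\CC(L)\ge 8$.
\end{lemma}

\begin{proof}
By \eqref{eq:count}, we must show that $w_\CC(L)\le5$. We use two symmetries of $\CC$: the cyclic permutation of $x,y,z$, and the automorphism $t\mapsto u_2$ of $\BBF_p(t)$, which sends $u_i$ to $u_{i+1}$. Note that no member of $\CC$ contains two points of $L$.

\emph{Case 1: $L$ contains a vertex.}
We may assume that this is $(0:0:1)$. The multiple points not joined to it by a member of $\CC$ are the double points $Y_i\cap Z_i$ and $(-1:1:0)$. The values of $x/y$ at these four points are $u_i^{-2}$ and $-1$, which are distinct. So $L$ contains at most one of them, and $w_\CC(L)\le4+1$.

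\emph{Case 2: $L$ contains no vertex, and at least two of the double points on the sides.}
We may assume that $L$ passes through $(\kappa:1:0)$ and $(0:\kappa':1)$, where $\kappa,\kappa'\in\{u_1,u_2,u_3,-1\}$. As $L\ne L_0$, they are not both $-1$. The inner points of $L$ satisfy
\begin{equation}
\label{eq:unit}
\xi/\kappa+\kappa'/\eta=1.
\end{equation}
At an inner multiple point, each of $\xi$ and $\eta$ is of the form $u_i$ or $u_i^{-2}$. Evaluate at a root $t=\omega$ of $t^2+t+1$. Then all $u_i$ and $u_i^{-2}$ take the value $\omega$. So one summand in \eqref{eq:unit} takes the value $1$ and the other a nonzero value, which is impossible. Hence $L$ contains no inner multiple point, and $w_\CC(L)\le3$.

\emph{Case 3: $L$ contains no vertex, and at most one of the double points on the sides.}
It suffices to show that the inner points contribute at most $4$ to $w_\CC(L)$. Each inner double point uses two of the nine lines $X_i,Y_i,Z_i$, so $L$ contains at most four of them. We may therefore assume that $L$ contains some $Q_i$ or $R_i$, and by symmetry that it contains $Q_1$ or $R_1$.

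We use the affine coordinates $(\xi,\eta^{-1})=(x/y,z/y)$, in which $Q_1=(t,-1-t)$ and $R_1=(t,-t/(1+t))$. Table \ref{table:slopes} lists the slopes of six joining lines.

\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\hline
first point & second point & coordinates of second point & slope\\
\hline\hline
$Q_1$ & $X_3\cap Y_3$ & $(-(1+t)/t,\ -t/(1+t))$ & $-t/(1+t)$\\
$Q_1$ & $Y_1\cap Z_1$ & $(1/t^2,\ 1/t)$ & $t/(1-t)$\\
\hline
$R_1$ & $X_2\cap Y_2$ & $(-1/(1+t),\ -1-t)$ & $1$\\
$R_1$ & $Y_1\cap Z_1$ & $(1/t^2,\ 1/t)$ & $t/(1-t^2)$\\
\hline
$R_1$ & $R_2$ & $(-1/(1+t),\ 1/t)$ & $-1/t$\\
$R_1$ & $R_3$ & $(-(1+t)/t,\ -1-t)$ & $t/(1+t)$\\
\hline
\end{tabular}
\medskip
\caption{Slopes of joining lines.}
\label{table:slopes}
\end{table}

Suppose that $Q_1\in L$. Every other $Q_i$ and every $R_i$ is joined to $Q_1$ by a member of $\CC$. The only inner multiple points not joined to $Q_1$ are $X_3\cap Y_3$, $Y_1\cap Z_1$ and $Z_2\cap X_2$. A combination of the two symmetries fixes $Q_1$ and permutes these three points cyclically. Since $p\ne2$, the first two slopes in the table differ. So $L$ contains at most one of the three points, and the inner contribution is at most $3+1$.

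Suppose that $R_1\in L$. The only inner multiple points not joined to $R_1$ are $R_2$, $R_3$, $X_2\cap Y_2$, $Y_1\cap Z_1$ and $Z_3\cap X_3$. By the same symmetry argument and the middle two rows of the table, $L$ contains at most one of the three double points. By the last two rows, it contains at most one of $R_2$ and $R_3$. Each of the three double points is joined to both $R_2$ and $R_3$. So the inner contribution is at most $2+2$.
\end{proof}

\subsubsection{Specialization and freeness}
The distinctness of the $13$ lines, the list of their multiple points, and the list of collinear triples of multiple points are determined by which of finitely many elements of $\BBF_p(t)$ vanish. These data determine the possible weights of lines. Moreover, $2\sigma+3\ne0$, since $\sigma$ has a pole at $t=0$. Hence, for all but finitely many values of $t$ in $\overline{\BBF}_p\subseteq\BBK$, Table \ref{table:points}, \eqref{eq:seed}, Lemma \ref{lem:external} and the inequality $2\sigma+3\ne0$ remain valid over $\BBK$.

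From now on $t$ denotes such a value and $\CC$ the resulting arrangement in $\BBK^3$. Fix a power $q\ge 8$ of $p$ with $t\in\BBF_q$.

\begin{lemma}
\label{lem:free}
The arrangement $\CC$ is free with exponents $\{1,6,6\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:u}, we have $\sum_i u_i^{-1}=-3-\sigma$, and so
\[
f(x,y):=\prod_{i=1}^3(x-u_iy)=x^3-\sigma x^2y-(\sigma+3)xy^2-y^3.
\]
Let $D':=\{\theta\in D(\CC)\mid\theta(z)=0\}$.

First we show that $D'$ has no nonzero element of degree at most $5$. Suppose that $\theta$ is one. Dividing by a power of $z$ and then multiplying by a power of $x$, we may assume that $\theta$ has degree $5$ and is nonzero modulo $z$. The lines $x=0$ and $Z_i$ force $\theta(x)\equiv x^4a_1$ modulo $z$, and likewise $\theta(y)\equiv y^4a_2$, where $a_1,a_2$ are linear forms in $x,y$, not both zero. Evaluating the conditions for the $X_i$ and $L_0$ on $z=0$, we see that the nonzero polynomial
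\[
T^3a_1(T,1)-a_2(T,1)
\]
vanishes at $u_1,u_2,u_3$ and $-1$. So it is a scalar multiple of $(T+1)f(T,1)$. But its coefficient of $T^2$ is zero, whereas that of $(T+1)f(T,1)$ is $-(2\sigma+3)\ne0$.

Next we construct elements of degree $6$. Put $f_1:=f(y,z)$, $f_2:=f(z,x)$, $f_3:=f(x,y)$ and
\[
h:=z(x^2-y^2)+x(y^2-z^2)+y(z^2-x^2)-(2\sigma+3)xyz.
\]
Expanding gives
\begin{equation}
\label{eq:h}
xf_1+yf_2+zf_3=\alpha_0h.
\end{equation}
The cubics $f_1,f_2,f_3$ vanish at the six points $Q_i,R_i$. So does $h$, because
\[
h/(xyz)=\xi+\eta+\zeta-\xi^{-1}-\eta^{-1}-\zeta^{-1}-(2\sigma+3).
\]
Also $f_1\equiv f_2$ modulo $\alpha_0$, as both vanish at the three points $Q_i$ of $L_0$ and both take the value $-1$ at $(1,-1,0)$.

Any five of the six points lie on a union of three lines avoiding the sixth, two of these lines being among the $X_i$. So the six points impose independent conditions on quartics, and the quartics through them form a space of dimension $15-6=9$. Hence the quadruples $(g,g_1,g_2,g_3)$ of linear forms with
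\[
gh+g_1f_1+g_2f_2+g_3f_3=0
\]
form a space of dimension at least $12-9=3$. For such a quadruple put
\[
v_1:=xg+\alpha_0g_1,\qquad v_2:=yg+\alpha_0g_2,\qquad v_3:=zg+\alpha_0g_3.
\]
By \eqref{eq:h}, we have $v_1f_1+v_2f_2+v_3f_3=0$. We claim that
\[
\theta:=-xv_2f_2\,\partial_x+yv_1f_1\,\partial_y
\]
lies in $D'$. The conditions for the sides, the $Y_i$ and the $Z_i$ are immediate. For the remaining lines,
\begin{align*}
\theta(x-u_iy)&\equiv -x(v_1f_1+v_2f_2)=xv_3f_3\equiv0 &&\text{modulo } x-u_iy,\\
\theta(\alpha_0)&\equiv xyg\,(f_1-f_2)\equiv 0 &&\text{modulo } \alpha_0.
\end{align*}
If $\theta=0$, then $v_1=v_2=v_3=0$, and the quadruple is a scalar multiple of $(\alpha_0,-x,-y,-z)$. Thus $D'$ contains two $\BBK$-independent elements $\theta_1,\theta_2$ of degree $6$.

Suppose that they are $S$-dependent. Then $\theta_i=c_i\theta_0$ for a polynomial derivation $\theta_0$ and coprime forms $c_1,c_2$ of the same positive degree. Each $\alpha_H$ is prime to $c_1$ or to $c_2$, so $\theta_0\in D'$. This contradicts the first step. Hence $\theta_E,\theta_1,\theta_2$ are $S$-independent, and Theorem \ref{thm:standard}(i) applies.
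\end{proof}

\subsubsection{Dimension three}
\label{sssect:three}
Let $U\subset\BBK$ be any finite $\BBF_q$-subspace, let $N:=|U|$ and let $\CA:=\CC[U]$. By Lemma \ref{lem:free} and Proposition \ref{prop:cover}, $\CA$ is free with exponents $\{1,6N,6N\}$ and has $12N+1$ lines. It is irreducible, since $0$ is not an exponent and $1$ occurs only once.

We have $n_\CA(H_\infty)=n_\CC(H_\infty)=6\le 5N+1$. Every other $H\in\CA$ has $n_\CA(H)=5N+1$, by Lemma \ref{lem:cover} and \eqref{eq:seed}. Now let $L\notin\CA$. In case (i) of Lemma \ref{lem:cover} we get $n_\CA(L)\ge7N+1$ from Lemma \ref{lem:external}. In case (ii), since $b(\CC)-|\CC|+1=36$ and $q\ge8$,
\[
n_\CA(L)\ge 12N+1-36N/q\ge 7N+1.
\]
So Lemma \ref{lem:isolation} applies with $d=6N$ and $M=N$. The empty arrangement is at distance $12N+1$ from $\CA$. This proves Theorem \ref{main} for $\ell=3$, with $N$ any power of $q$.

\subsubsection{Higher dimension}
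Let $\ell=2m+1$ with $m \ge 2$, and take coordinates $x_1,y_1,\ldots,x_m,y_m,z$. Let $\CA_i$ be the copy of $\CC[U]$ in the variables $x_i,y_i,z$, and put $\CA:=\CA_1\cup\cdots\cup\CA_m$. These copies have only $\ker z$ in common, so $|\CA|=12mN+1$. The derivations $\tilde\theta_1,\tilde\theta_2$ from Proposition \ref{prop:cover}, written in the variables $x_i,y_i,z$, annihilate the forms of all other copies. By Theorem \ref{thm:standard}(i), these $2m$ derivations and $\theta_E$ form a basis of $D(\CA)$. So $\exp\CA=\{1,d,\ldots,d\}$ with $d:=6N$, and $\CA$ is irreducible as before.

Let $\CB$ be free with $\dist(\CA,\CB)<4N$, and let $F_i$ be the subspace $x_i=y_i=z=0$. By Theorem \ref{thm:standard}(ii), $\CB_{F_i}$ defines a free arrangement in $\BBK^\ell/F_i$. Its distance from $\CA_{F_i}=\CA_i$ is less than $4N$, so $\CB_{F_i}=\CA_i$ by \S\ref{sssect:three}. Therefore
\[
\CB=\CA\cup\{L_1,\ldots,L_s\}\quad\text{with } s<4N,
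\]
where the form of each $L_j$ involves variables from at least two of the pairs $(x_i,y_i)$.

Let $L$ be one of these hyperplanes. We claim that $w_\CA(L)\le 4N$. Suppose that $L$ contains the intersection of two distinct members $H,H'$ of $\CA$. Then $H$ and $H'$ do not lie in the same copy. So $H\in\CA_i$ and $H'\in\CA_j$ with $i<j$, neither is $\ker z$, and $H\cap H'$ has multiplicity $2$. The form of $L$ determines $i$, $j$ and the parallel class of $H$ in $\CC[U]$, and then $H$ determines $H'$. By Table \ref{table:points}, a parallel class of $\CC[U]$ has at most $4N$ members. The claim follows.

For an arrangement $\CM$ in $\BBK^\ell$ with $n\ge 1$ hyperplanes, put
\[
\delta(\CM):=n^2-1-2b(\CM)-2d(n-1)+(\ell-1)d^2.
\]
If $\CM$ is free with exponents $\{1,e_2,\ldots,e_\ell\}$, then $\delta(\CM)=\sum_{i\ge2}(e_i-d)^2$, by Theorem \ref{thm:standard}(iv). Thus $\delta(\CA)=0$ and $\delta(\CB)\ge0$. By \eqref{eq:count}, for $L \notin \CM$,
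\[
\delta(\CM\cup\{L\})=\delta(\CM)+1+2(w_\CM(L)-d).
\]
Again by \eqref{eq:count}, adding one hyperplane raises the weight of any other by at most $1$. So the weight of $L_j$ with respect to $\CA\cup\{L_1,\ldots,L_{j-1}\}$ is at most $4N+j-1$, and
\[
0\le\delta(\CB)\le\sum_{j=1}^s(2j-1-4N)=s(s-4N).
\]
Since $s<4N$, this forces $s=0$ and $\CB=\CA$. Theorem \ref{main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
Choose $U$ with $4|U|>k$, and let $\CA$ be the copy of $\CC[U]$ in three of the coordinates of $\BBK^\ell$. It is free, being the product of $\CC[U]$ with an empty arrangement. Let $F$ be the intersection of its hyperplanes. Suppose that $\CA$ is $k$-reachable, and localize a corresponding sequence at $F$. By Theorem \ref{thm:standard}(ii), we obtain a sequence of free arrangements in $\BBK^\ell/F$, from the empty arrangement to $\CC[U]$, with steps of size at most $k$. Its last term different from $\CC[U]$ contradicts \S\ref{sssect:three}.
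\end{proof}

\begin{remark}
\label{rem:moduli}
For fixed $\CC$ and $q$, the intersection lattice of $\CC[U]$ depends only on $e:=\dim_{\BBF_q}U$. Indeed, choose $\gamma_0$ with $P(\gamma_0)=1$ and a basis $\gamma_1,\ldots,\gamma_e$ of $U$. The lines over $\lambda x+\mu y+\nu z=0$ are given by
\[
\lambda x+\mu y+(\nu\gamma_0+c_1\gamma_1+\cdots+c_e\gamma_e)z=0\qquad(c_i\in\BBF_q).
\]
The determinant of three such forms is a fixed $\BBF_q$-linear combination of the independent elements $\gamma_0,\ldots,\gamma_e$, so its vanishing does not depend on them. Determinants involving the form $z$ do not depend on them either. On the other hand, the quotients $\gamma_i/\gamma_1$ for $2 \le i\le e$ are cross-ratios in the pencil formed by $H_\infty$ and the lines over $x=0$. Hence our examples have at least $e-1$ moduli with the lattice fixed.

Yoshinaga \cite{yoshinaga} asked whether every free arrangement is inductively free or rigid, and this was answered in the negative in \cite{ACKN}. In odd characteristic the answer therefore remains negative if ``inductively free'' is weakened to ``$k$-reachable'' and ``rigid'' to ``having at most $k$ moduli'', for any $k$.
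\end{remark}

\subsection{Proof of Theorem \ref{main2}}
Here $\BBK=\BBC$. Let $\varepsilon$ be a primitive $r$-th root of unity, with $r\ge2$. The reflection arrangement $\CM$ of $G(r,1,3)$ consists of the three sides and the lines
\[
X_i:x=\varepsilon^iy,\qquad Y_i:y=\varepsilon^iz,\qquad Z_i:z=\varepsilon^ix\qquad(i\in\BBZ/r\BBZ).
\]
It is free with exponents $\{1,r+1,2r+1\}$, \cite[Prop.\ 6.77]{OT}. Its set $\Pi$ of multiple points consists of the three vertices, $3r$ double points on the sides, and the $r^2$ points $X_i\cap Y_j\cap Z_k$ with $i+j+k=0$. Each line of $\CM$ contains exactly $r+2$ points of $\Pi$.

\subsubsection{Large free subarrangements}
Free subarrangements of $\CM$ were studied by Marchesi and Vall\`es \cite{MV}. We only need the following simple criterion, for which we include a proof.

\begin{lemma}
\label{lem:monomial}
Let $\CB\subseteq\CM$. If the lines of $\CB$ cover $\Pi$, then $\CB$ is free. The converse holds if $|\CB|\ge2r+2$.
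\end{lemma}

\begin{proof}
Suppose that $\CB$ covers $\Pi$, and delete the lines of $\CM\setminus\CB$ one at a time. Each deleted line meets the remaining lines in $r+2$ points. By Theorem \ref{thm:standard}(iii), freeness and the exponent $r+1$ are preserved at each step.

Conversely, let $\CB$ be free with exponents $\{1,d_1,d_2\}$, where $d_1\le d_2$, and let $|\CB|\ge2r+2$. Then $d_2\ge r+1$. The derivation $x^{r+1}\partial_x+y^{r+1}\partial_y+z^{r+1}\partial_z$ lies in $D(\CB)$ and is not a multiple of $\theta_E$, so $d_1\le r+1$. The lines of $\CB$ cover exactly $(r+2)|\CB|-b(\CB)$ points of $\Pi$. So the number of uncovered points is
\[
r^2+3r+3-(r+2)|\CB|+b(\CB)=\chi_0(\CB,r+1)=(r+1-d_1)(r+1-d_2)\le0.\qedhere
\]
\end{proof}

\subsubsection{Sum-free sets}
We use a theorem of Haviv and Levy \cite{HL} on symmetric complete sum-free sets: there is a constant $c_0$ such that, for every sufficiently large $r$, there is a subset $\Sigma\subset\BBZ/r\BBZ$ with
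\[
\Sigma=-\Sigma,\qquad \Sigma+\Sigma=(\BBZ/r\BBZ)\setminus\Sigma,\qquad |\Sigma|\le c_0\sqrt r.
\]
For such a set put
\[
\CA:=\CM\setminus\{X_i,Y_i,Z_i\mid i\in\Sigma\},
\]
so that $|\CA|\ge3r-3c_0\sqrt r$. The equation $i+j+k=0$ has no solution in $\Sigma$, and $\CA$ contains the sides. So $\CA$ covers $\Pi$ and is free, by Lemma \ref{lem:monomial}.

Each line of $\CA$ contains a point of $\Pi$ which lies on no other line of $\CA$. For $X_i$ with $i\notin\Sigma$, write $-i=j+k$ with $j,k\in\Sigma$ and take $X_i\cap Y_j\cap Z_k$. For the side $z=0$, take its intersection with $X_j$ for some $j\in\Sigma$. The other lines follow by cyclic symmetry. Hence no proper subarrangement of $\CA$ covers $\Pi$. By Lemma \ref{lem:monomial}, a free proper subarrangement of $\CA$ has at most $2r+1$ lines. This proves Theorem \ref{main2} with $c=3c_0$. \qed

\end{document}
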